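\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{Exact multifractal spectra of typical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\HH{\mathcal H}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cQ{\mathcal Q}
\def\pk{\mathcal P(K)}
\def\dimh{\dim_{\mathcal H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ex}{Ex}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{BAY}{Theorem (Bayart)}

\begin{document}

\begin{abstract}
We show that a Baire typical probability measure $\mu$ on a compact metric space $K$ has the following property: for every $\alpha\in(0,\dimh(K))$ and every function $g(r)=r^{\alpha+o(1)}$, the points where $\limsup_{r\to0}\mu(B(x,r))/g(r)=1$ form a set of Hausdorff dimension $\alpha$. We also prove a zero-infinity law for these sets, and we show that the range of $\alpha$ cannot be enlarged in general.
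\end{abstract}

\maketitle

\section{Introduction}

Let $(K,d)$ be a compact metric space and let $\pk$ be the space of Borel probability measures on $K$, with the weak topology. A property holds for a \emph{typical} measure if it holds on a dense $G_\delta$ subset of $\pk$. The \emph{lower singularity spectrum} of $\mu\in\pk$ records the Hausdorff dimensions of the sets
$$E_-(\mu;\alpha)=\left\{x\in K;\ \liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\right\}.$$
One always has $\dimh(E_-(\mu;\alpha))\le\alpha$. That equality is typical was proved by Buczolich and Nagy \cite{BN} on the interval, by Buczolich and Seuret \cite{BS} on the cube, and by Ben Abid \cite{BA} on self-similar sets with the Open Set Condition. Bayart \cite{Bay} removed all assumptions on the compact set.

\begin{BAY}
If $K\subset\RR^n$ is compact, then for a typical $\mu\in\pk$ the equality $\dimh(E_-(\mu;\alpha))=\alpha$ holds for all $\alpha\in[0,\dimh(K))$, and also for $\alpha=\dimh(K)$ when $\HH^\alpha(K)>0$.
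\end{BAY}

The exponent $\alpha$ describes the peaks of $r\mapsto\mu(B(x,r))$ only up to a factor $r^{o(1)}$. Our aim is to prescribe them up to a factor $1+o(1)$. For any function $g:(0,\infty)\to(0,\infty)$, set
$$D_g(\mu;x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{g(r)},\qquad \Ex(\mu;g)=\{x\in K;\ D_g(\mu;x)=1\}.$$
We say that $g$ has \emph{order} $\alpha$ if $\log g(r)/\log r\to\alpha$ as $r\to0$. In that case the \emph{exact level set} $\Ex(\mu;g)$ is contained in $E_-(\mu;\alpha)$. Which of these sets are nonempty for a typical measure, and how large are they?

Our main result says that all of them are as large as $E_-(\mu;\alpha)$. By a \emph{gauge} we mean a continuous, strictly increasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\sup_{r>0}\varphi(2r)/\varphi(r)<\infty$. The associated Hausdorff measure is $\HH^\varphi$. The symbols $O$ and $o$ refer to $r\to0$.

\begin{theorem}\label{THMMAIN}
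Let $K$ be a compact metric space. A typical $\mu\in\pk$ satisfies
$$\dimh\big(\Ex(\mu;g)\big)=\alpha$$
for every $\alpha\in(0,\dimh(K))$ and every function $g$ of order $\alpha$. If $0<\dimh(K)<\infty$ and $\varphi$ is a given gauge with $\HH^\varphi(K)>0$, we may also include all functions $g$ of order $\alpha=\dimh(K)$ such that $\varphi=O(g)$.
\end{theorem}

No continuity, monotonicity or doubling condition is imposed on $g$, and the residual set does not depend on $g$. For $\alpha>0$, Bayart's theorem follows by taking $g(r)=r^\alpha$. The functions $cr^\alpha$ already split each $E_-(\mu;\alpha)$ into continuum many sets of full dimension. To our knowledge, this is new even for $K=[0,1]$.

\begin{corollary}
A typical $\mu\in\pk$ satisfies, for every $\alpha>0$ with $\HH^\alpha(K)>0$ and every $c\in(0,\infty)$,
$$\dimh\Big(\Big\{x\in K;\ \limsup_{r\to0}r^{-\alpha}\mu(B(x,r))=c\Big\}\Big)=\alpha.$$
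\end{corollary}

When $g$ is a fixed gauge, we can decide exactly when these level sets are nonempty, and they obey a zero-infinity law.

\begin{theorem}\label{THMLAW}
Let $K$ be a compact metric space and let $g,h$ be gauges. A typical $\mu\in\pk$ has the following properties.
\begin{enumerate}[(a)]
\item If $\HH^g(K)=0$, then $D_g(\mu;x)=\infty$ for every $x\in K$.
\item If $\HH^g(K)>0$, then for every $c\in(0,\infty)$,
$$\HH^h\big(\{x\in K;\ D_g(\mu;x)=c\}\big)=\begin{cases}0&\text{if }h=O(g),\\ \infty&\text{if }g=o(h).\end{cases}$$
\end{enumerate}
\end{theorem}

The substance of this theorem is its last line. We do not treat the case where $h/g$ is unbounded without tending to infinity.

Theorem \ref{THMLAW} also shows why a new argument is needed. In \cite{BS,BA,Bay}, one builds a large set on which the exponent is at most $\alpha$, and then discards the negligible set where it is smaller. Here the set $\{D_g>1\}$ which would have to be discarded is as large as $\{D_g=1\}$. We must therefore control $\mu(B(x,r))$ from above at all scales, for a function $g$ which is chosen after $\mu$. The lower bounds in both theorems come from the following statement.

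\begin{theorem}\label{THMGENERAL}
Let $F$ be a compact subset of a compact metric space $K$. Let $\varphi,\psi,h$ be gauges with $\HH^\varphi(F)>0$ and $\psi=o(h)$. A typical $\mu\in\pk$ satisfies
$$\HH^h\big(F\cap\Ex(\mu;g)\big)=\infty$$
for every function $g$ such that $\varphi=O(g)$ and $g=O(\psi)$.
\end{theorem}

The value $\alpha=0$ cannot be added to Theorem \ref{THMMAIN}, as $g\equiv2$ shows. At $\alpha=\dimh(K)$, Theorem \ref{THMLAW} suggests that one residual set might serve for all gauges $g$ with $\HH^g(K)>0$. This is false, so that the lower bound $\varphi$ cannot be dispensed with.

\begin{theorem}\label{THMCRITICAL}
There is a compact set $K\subset\RR$ with $\dimh(K)=1/4$ such that, for a typical $\mu\in\pk$, some gauge $g$ of order $1/4$ satisfies $\HH^g(K)>0$ and $D_g(\mu;x)\in\{0,\infty\}$ for every $x\in K$.
\end{theorem}

Our question is modelled on the problem of exact order in Diophantine approximation. There the Jarn\'\i k--Besicovitch theorem was refined in a similar way by Bugeaud \cite{Bug}, after work of Beresnevich, Dickinson and Velani \cite{BDV}; see \cite{BGN,BdS,TTWW} for later developments. Those results rely on well-distributed approximating points, which we do not have. We use instead a random perturbation which handles all functions $g$ at once.

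Section 2 contains preliminary facts, including a continuity property of the masses of balls. Section 3 constructs the perturbation. In Section 4 we iterate it and prove Theorems \ref{THMMAIN}, \ref{THMLAW} and \ref{THMGENERAL}. Section 5 proves Theorem \ref{THMCRITICAL}, and Section 6 gives applications to local and mixed spectra.

\section{Preliminaries}

\subsection{Gauges and densities}
All measures are finite Borel measures, positive unless they are called signed. The ball $B(x,r)$ is closed and $|U|$ is the diameter of $U$. We fix a complete metric defining the topology of $\pk$.

Let $\varphi$ be a gauge. A measure $\nu$ is \emph{$\varphi$-Frostman} if $\nu(U)\le\varphi(|U|)$ for every Borel set $U$. Such a measure has no atoms and satisfies $\nu\le\HH^\varphi$. Conversely, by Howroyd's version of Frostman's lemma \cite{How}, every compact metric space of positive $\HH^\varphi$-measure carries a nonzero $\varphi$-Frostman measure.

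For a signed measure $\theta$ and $x\in K$, we put
$$\|\theta\|_x=\sup_{r>0}\frac{|\theta(B(x,r))|}{\varphi(r)}.$$
This is a Borel function of $x$, since rational radii suffice. The next lemma is classical.

\begin{lemma}\label{LEMCOVER}
There is a constant $C_\varphi$ such that, for every measure $\beta$ and every $\veps>0$:
\begin{enumerate}[(a)]
\item $\nu(\{x;\ \|\beta\|_x>\veps\})\le C_\varphi\beta(K)/\veps$ for every $\varphi$-Frostman measure $\nu$;
\item $\HH^\varphi(\{x\in A;\ D_\varphi(\beta;x)>\veps\})\le C_\varphi\beta(A)/\veps$ for every Borel set $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the $5r$-covering theorem, each of these sets is covered by balls $B(x_i,5r_i)$, where the $B(x_i,r_i)$ are disjoint and $\beta(B(x_i,r_i))>\veps\varphi(r_i)$. Hence $\sum_i\varphi(10r_i)\le C_\varphi\beta(\bigcup_iB(x_i,r_i))/\veps$, which gives (a). For (b), take the balls arbitrarily small and inside an open set containing $A$, and use outer regularity.
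\end{proof}

\subsection{Two typical properties}
For power functions, the following facts are essentially contained in \cite{Gen} and \cite[Proposition 4.1]{Bay}.

\begin{lemma}\label{LEMTYPICAL}
\begin{enumerate}[(a)]
\item A typical $\mu\in\pk$ has full support, is carried by an $\HH^\varphi$-null Borel set, and satisfies $D_\varphi(\mu;x)=0$ for $\HH^\varphi$-almost every $x$.
\item If $F\subset K$ is compact and $\HH^\varphi(F)=0$, a typical $\mu\in\pk$ satisfies $D_\varphi(\mu;x)=\infty$ for every $x\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Charging a given nonempty open set is an open and dense condition, so full support is typical. Consider the measures $\mu$ for which $\mu(O_n)>1-2^{-n}$ for some finite union $O_n$ of open balls whose radii satisfy $\sum\varphi(2r_i)<2^{-n}$. They form an open set, which is dense because it contains the finitely supported measures. If $\mu$ belongs to it for all $n$, then $\mu$ is carried by the $\HH^\varphi$-null set $\limsup O_n$. Now apply Lemma \ref{LEMCOVER}(b) to the complement of this set.

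(b) Let $\mathcal U_n$ be the set of $\mu$ such that each $x\in F$ is the centre of an open ball of some radius $r<1/n$ and of mass greater than $n\varphi(r)$. This mass is lower semicontinuous in $(\mu,x)$ and $F$ is compact, so $\mathcal U_n$ is open. Cover $F$ by finitely many open balls with centres $x_i$ and radii $r_i<1/(2n)$, in such a way that $\beta=2n\sum\varphi(2r_i)\delta_{x_i}$ has arbitrarily small mass. Then $(1-\beta(K))\mu+\beta\in\mathcal U_n$ for every $\mu\in\pk$. Thus $\mathcal U_n$ is dense, and $\bigcap_n\mathcal U_n$ is the required set.
\end{proof}

\subsection{Continuity of the masses of balls}
Weak convergence usually controls the mass of a ball only after a small change of radius. We cannot afford such a change, since $g$ may have jumps. The next proposition avoids it. The functional used in the proof, a sum of squares of atoms, is close to the one behind the weak atomic topology of Ethier and Kurtz \cite{EK}.

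\begin{proposition}\label{PROPSTABLE}
Let $F\subset K$ be compact with $\HH^\varphi(F)>0$. There are a nonzero $\varphi$-Frostman measure $\nu$ with support $X\subset F$, and a measure $\pi\in\pk$ with full support, with the following properties. Let $\cS$ be the cone of measures which are bounded by a multiple of $\pi$.
\begin{enumerate}[(a)]
\item If $\mu\in\cS$, then $\mu(B(x,r))/\varphi(r)\to0$ as $r\to0$, uniformly for $x\in X$. In particular $\sup_{x\in X}\|\mu\|_x<\infty$.
\item If $\mu\in\cS\cap\pk$ and $\mu_n\to\mu$ in $\pk$, then $\|\mu_n-\mu\|_x\to0$ in $\nu$-measure.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nu_0$ be a nonzero $\varphi$-Frostman measure on $F$, and let $S(x,r)=\{y;\ d(x,y)=r\}$. Define a quadratic form on signed measures by
$$q(\theta)=\int\sum_{r\ge0}\theta(S(x,r))^2\,d\nu_0(x)=(\nu_0\otimes\theta\otimes\theta)\big(\{(x,y,z);\ d(x,y)=d(x,z)\}\big).$$
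The last set is closed. Hence the restriction of $q$ to $\pk$ is upper semicontinuous, and its points of continuity form a residual set. Let $\pi$ be one of them which satisfies Lemma \ref{LEMTYPICAL}(a). By Egorov's theorem, there is a compact set of positive $\nu_0$-measure and zero $\pi$-measure on which $\pi(B(x,r))/\varphi(r)\to0$ uniformly. Let $\nu$ be the restriction of $\nu_0$ to this set. Then (a) holds and $\pi(X)=0$.

We turn to (b). If $\mu\le c\pi$, the probability measures $\pi_n=\pi+(\mu_n-\mu)/c$ tend to $\pi$, and it suffices to consider $\|\pi_n-\pi\|_x$. By the parallelogram identity and the continuity of $q$ at $\pi$,
$$q(\pi_n-\pi)=2q(\pi_n)+2q(\pi)-4q\Big(\frac{\pi_n+\pi}2\Big)\longrightarrow0.$$
So every subsequence has a further subsequence along which, for $\nu$-almost every $x$, we have $\pi_n(S(x,r))\to\pi(S(x,r))$ for all $r$.

Fix such a subsequence and such an $x$. Weak convergence bounds the upper limit of the masses of a closed ball, and the lower limit of the masses of the corresponding open ball. Since their differences converge to the mass of the sphere, both converge to the corresponding $\pi$-masses. Distribution functions which converge pointwise, together with their left limits, converge uniformly. It follows that
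$$\Delta_n(x):=\sup_{r>0}|(\pi_n-\pi)(B(x,r))|\longrightarrow0\quad\text{in $\nu$-measure}.$$

Let $X_\rho$ be the closed $\rho$-neighbourhood of $X$. For $x\in X$,
$$\|\pi_n-\pi\|_x\le\big\|(\pi_n+\pi)_{|X_\rho}\big\|_x+\Delta_n(x)/\varphi(\rho).$$
Since $\limsup_n\pi_n(X_\rho)\le\pi(X_\rho)$, Lemma \ref{LEMCOVER}(a) gives
$$\limsup_n\nu(\{x;\ \|\pi_n-\pi\|_x>2\veps\})\le2C_\varphi\pi(X_\rho)/\veps.$$
The right-hand side tends to $0$ with $\rho$.
\end{proof}

\section{Sets with prescribed density}

\subsection{The perturbation}\label{SECSETTING}
We fix gauges $\varphi,\psi,h$ with $\varphi\le\psi$ everywhere and $\psi=o(h)$, and a compact set $F$ with $\HH^\varphi(F)>0$. Let $\nu,X,\pi,\cS$ be given by Proposition \ref{PROPSTABLE}. Let $Q\ge2$ satisfy $\varphi(2r)\le Q\varphi(r)$ and $h(2r)\le Qh(r)$ for all $r$.

We denote by $\cG$ the set of nondecreasing functions $g$ with $\varphi\le g\le\psi$ on $(0,\infty)$. A measure is \emph{admissible} if it is nonzero, $h$-Frostman, and bounded by a multiple of $\nu$. Small multiples of $\nu$ are admissible.

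\begin{proposition}\label{PROPKEY}
Let $\sigma$ be admissible and let $\veps>0$. There are $\beta\in\cS$ with $\beta(K)\le\veps$, and a finite family $\cT$ of admissible measures whose supports lie in $\supp(\sigma)$ and have diameter at most $\veps$, with the following property. For every $g\in\cG$ there is a subfamily $\cT(g)\subset\cT$, with pairwise disjoint supports, such that:
\begin{itemize}
\item[\bf(A)] $\sum_{\tau\in\cT(g)}\tau(K)\ge2\sigma(K)$;
\item[\bf(B)] if $U\subset K$ meets the supports of at least two members of $\cT(g)$, then the members whose support meets $U$ have total mass at most $49Q^2h(|U|)$;
\item[\bf(C)] if $x$ belongs to the support of a member of $\cT(g)$, then
$$\Big|\sup_{r>0}\frac{\beta(B(x,r))}{g(r)}-1\Big|\le\veps.$$
\end{itemize}
\end{proposition}

The proof occupies the rest of this section. A mass $w$ at distance $r$ from $x$ creates a peak of height $w/g(r)$. Since $g$ is unknown, we scatter masses of all relevant sizes at random, and we keep only those which do not disturb the larger ones.

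Write $\sigma\le\lambda\nu$ with $\lambda\ge1$. Put $\gamma=1/14$, fix $\eta>0$ with $2Q^5\eta<\min(1,\veps)$, and let $W=\{(1+\eta)^j;\ j\in\mathbb Z\}$. We shall choose first a large number $M$ and then a small number $\delta\in(0,\veps]$. From the start we require
\begin{equation}\label{EQPARAM}
M\ge2Q^3\lambda,\qquad 48QM\kappa\le1,\qquad\text{where }\kappa=\sup_{0<r\le\delta}\frac{\psi(r)}{h(r)}.
\end{equation}
Note that $\kappa\to0$ as $\delta\to0$. The letter $C$ stands for constants depending only on $Q$ and $\eta$.

\subsection{Blocks}
We claim that every Borel set $A$ with $\sigma(A)>0$ contains a compact set $B$ with $\sigma(B)>0$ for which there are $r\in(0,\delta]$ and a nonempty open set $Y\subset K$ such that, for all Borel sets $U$,
\begin{equation}\label{EQBLOCK}
|B\cup Y|\le r,\qquad\dist(B,Y)\ge\frac r8,\qquad\frac{\sigma(B\cap U)}{\sigma(B)}\le6Q\,\frac{h(|U|)}{h(r)}.
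\end{equation}

Indeed, let $\omega$ be the supremum of $\sigma(V)/h(|V|)$ over the Borel sets $V\subset A$ with $0<|V|\le\delta/2$. Then $0<\omega\le1$. Choose such a $V$ with $\sigma(V)\ge\omega h(|V|)/2$, and two points of $V$ at distance greater than $2|V|/3$. Each point of $V$ is at distance greater than $|V|/3$ from one of them. So for one of them, say $y$, there is a compact set $B\subset V\setminus B(y,|V|/3)$ with $\sigma(B)\ge\sigma(V)/3$. Let $r=2|V|$ and let $Y$ be the open ball with centre $y$ and radius $|V|/12$. The first two inequalities are clear. The third follows from $\sigma(B\cap U)\le\omega h(|U|)$ and $\sigma(B)\ge\omega h(r)/(6Q)$.

By the claim, a maximal disjoint family of such sets $B\subset\supp(\sigma)$ is countable and has full $\sigma$-measure. We keep finitely many of them, $B_i$, with associated $r_i$ and $Y_i$, so that
$$\sum_i\sigma(B_i)\ge(1-\gamma)\sigma(K).$$
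Let $W_i=W\cap[\varphi(r_i/8)/2,\ \psi(r_i)]$. This is a finite set, and
\begin{equation}\label{EQWEIGHT}
\varphi(r_i)\le2Q^3w\qquad\text{for }w\in W_i.
\end{equation}
If $g\in\cG$, $x\in B_i$ and $y\in Y_i$, then $w\le g(d(x,y))<(1+\eta)w$ for some $w\in W_i$.

\subsection{Discretizing the distances}
When $\pi(Y)>0$, let $\pi_Y=\pi_{|Y}/\pi(Y)$. Put $\Sigma=\sum_i\sigma_{|B_i}\otimes\pi_{Y_i}$ and let $N$ be the cardinality of $\bigcup_iW_i$. Partition $(0,\delta]$ into consecutive intervals $J_1,\dots,J_L$, each of which is either a single point or satisfies
$$\Sigma(\{(x,y);\ d(x,y)\in J_l\})\le\gamma\sigma(K)/(2N).$$
For $(x,y)\in B_i\times Y_i$, let $l(x,y)$ be the index of the interval containing $d(x,y)$. For $g\in\cG$ and $w\in W$, set
$$\Lambda_w(g)=\{l;\ w\le g<(1+\eta)w\text{ on }J_l\}.$$
These sets are disjoint intervals of integers, since $g$ is monotone. At most two of the $J_l$ meet the interval $\{w\le g<(1+\eta)w\}$ without being contained in it, and they are not points. Hence $l(x,y)\in\bigcup_{w\in W_i}\Lambda_w(g)$ for all $i$ and all $(x,y)\in B_i\times Y_i$ outside a set of $\Sigma$-measure at most $\gamma\sigma(K)$.

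Let $\zeta=\eta\min_i\varphi(r_i/8)/\psi(r_i)$, so that $\zeta\le\eta<1/2$. For $x\in B_i$ and a Borel set $Y\subset Y_i$ with $\pi(Y)>0$, let $\ell_Y(x)$ be the unique $l$ such that
$$\pi_Y(\{y;\ d(x,y)\in J_l\})\ge1-\zeta,$$
and let $\ell_Y(x)=0$ if there is no such $l$. Consider refining finite Borel partitions of each $Y_i$ with mesh tending to $0$, and write $Y(y)$ for the cell containing $y$. Cells of $\pi$-measure zero are ignored. For fixed $x\in B_i$, the martingale convergence theorem shows that, for $\pi_{Y_i}$-almost every $y$, eventually $\ell_{Y(y)}(x)=l(x,y)$. By Fubini's theorem, we can fix partitions for which this equality holds outside a set of $\Sigma$-measure at most $\gamma\sigma(K)$.

A \emph{triple} is $t=(i,Y,w)$, where $Y$ is a cell of $Y_i$ and $w\in W_i$. We write
$$i_t=i,\quad B_t=B_i,\quad r_t=r_i,\quad w_t=w,\quad\pi_t=\pi_Y,\quad\ell_t=\ell_Y,\quad a_t=\pi_{Y_i}(Y),$$
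and we define
$$A_t(g)=\{x\in B_t;\ \ell_t(x)\in\Lambda_{w_t}(g)\}.$$
As $g$ varies, only finitely many Borel sets $A_t(g)$ occur. The disjointness of the $\Lambda_w(g)$ and the estimates above give, for every $g\in\cG$,
\begin{equation}\label{EQMASS}
\sum_ta_t\sigma_{|A_t(g)}\le\sigma,\qquad\sum_ta_t\sigma(A_t(g))\ge(1-3\gamma)\sigma(K).
\end{equation}
Moreover,
\begin{equation}\label{EQPEAK}
1-2\eta\le\sup_{r>0}\frac{w_t\pi_t(B(x,r))}{g(r)}\le1\qquad\text{for }x\in A_t(g).
\end{equation}
To see this, let $J=J_{\ell_t(x)}$. If $r<r_t/8$, the quotient vanishes. If $r\ge r_t/8$ lies to the left of $J$, it is at most $w_t\zeta/\varphi(r_t/8)\le\eta$. For all other $r$ we have $g(r)\ge w_t$. Finally, the supremum over $r\in J$ is at least $(1-\zeta)/(1+\eta)\ge1-2\eta$.

\subsection{A random selection}
Order the triples totally, so that $t<u$ implies $w_t\ge w_u$. Put
$$m_t=M\sqrt{w_t\psi(r_t)},\qquad\tau_t=\frac{m_t}{\sigma(B_t)}\,\sigma_{|B_t},\qquad p_t=\frac{a_t\sigma(B_t)}{m_t}.$$
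Then $p_t\tau_t=a_t\sigma_{|B_t}$ and $Mw_t\le m_t\le M\kappa h(r_t)$. Since $\sigma(B_t)\le\lambda\varphi(r_t)$, \eqref{EQPARAM} and \eqref{EQWEIGHT} give $p_t\le1$. By \eqref{EQPARAM} and \eqref{EQBLOCK}, $8\tau_t$ is admissible.

Let $\xi_t$ be independent random variables with values in $\{0,1\}$ and means $p_t$. For $n\ge0$, define $\rho_n$ by $h(\rho_n)=2^{-n}h(|K|)$, and let
$$I(x,n)=\{i;\ r_i\le\rho_n\text{ and }B_i\subset B(x,2\rho_n)\}.$$
Let $G_t$ be the Borel set of points $x\in K$ such that
\begin{gather}
\Big\|\sum_{u<t}\xi_uw_u\pi_u\Big\|_x\le\eta,\label{EQG1}\\
\sum_{u<t,\ i_u\in I(x,n)}\xi_u\tau_u(A_u(g))\le3Q^2h(\rho_n)\quad\text{for all }n\ge0,\ g\in\cG.\label{EQG2}
\end{gather}
Define $G_\infty$ in the same way, without the restriction $u<t$. Then $G_\infty\subset G_t$, and $G_t$ depends only on the $\xi_u$ with $u<t$.

We need a law of large numbers which is uniform in $g$. Its proof uses the bracketing argument of the Glivenko--Cantelli theorem.

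\begin{lemma}\label{LEMSAMPLE}
Let $I$ be a set of indices $i$, let $s=\sum_{i\in I}\sigma(B_i)$, and let $H\ge\psi(r_i)$ for all $i\in I$. Let either $P_t=K$ for all $t$, or $P_t=G_t$ for all $t$. There is a random variable $Z\ge0$ such that, for every $g\in\cG$,
$$\Big|\sum_{t;\ i_t\in I}(\xi_t-p_t)\,\tau_t(A_t(g)\cap P_t)\Big|\le\gamma s+Z,$$
and $\EE Z^2\le CMH^{1/4}\sum_{i\in I}\sigma(B_i)\psi(r_i)^{3/4}$.
\end{lemma}
\begin{proof}
We may assume that $I$ is nonempty. Only weights $w\in W\cap(0,H]$ occur. For these, put $b_w=c(w/H)^{1/8}$, where $c=c(\eta)>0$ is so small that $\sum_wb_w\le\gamma/2$.

Fix $w$. In this paragraph, sums over $t$ are restricted to $i_t\in I$ and $w_t=w$. For $\Lambda\subset\{1,\dots,L\}$, let
$$\chi_w(\Lambda)=\sum_tp_t\tau_t(\{\ell_t\in\Lambda\}),\qquad S_w(\Lambda)=\sum_t(\xi_t-p_t)\tau_t(\{\ell_t\in\Lambda\}\cap P_t).$$
The measure $\chi_w$ is deterministic and has mass at most $s$. Going from left to right, cut $\{1,\dots,L\}$ into longest possible intervals $\Lambda^j$ which are singletons or have $\chi_w$-mass at most $b_ws$. Two consecutive pieces have total mass greater than $b_ws$, so there are at most $3/b_w$ pieces. Put $Z_w=\sum_j|S_w(\Lambda^j)|$. The terms of $S_w(\Lambda^j)$ are martingale differences, hence orthogonal. Therefore
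$$\EE Z_w^2\le\frac3{b_w}\sum_j\EE S_w(\Lambda^j)^2\le\frac3{b_w}\sum_tp_tm_t^2=\frac{3M}{b_w}\sum_{i\in I;\ w\in W_i}\sigma(B_i)\sqrt{w\psi(r_i)}.$$

Any interval $\Lambda$ satisfies $\Lambda^-\subset\Lambda\subset\Lambda^+$, where $\Lambda^\pm$ are unions of pieces and $\chi_w(\Lambda^+\setminus\Lambda^-)\le2b_ws$. Since $S_w\ge-\chi_w$ as measures,
$$S_w(\Lambda^-)-2b_ws\le S_w(\Lambda)\le S_w(\Lambda^+)+2b_ws.$$
Thus $|S_w(\Lambda)|\le Z_w+2b_ws$. Taking $\Lambda=\Lambda_w(g)$ and summing over $w$, we get the first assertion with $Z=\sum_wZ_w$. Finally, by the Cauchy--Schwarz inequality,
$$\EE Z^2\le\sum_w\frac{\EE Z_w^2}{b_w}\le CMH^{1/4}\sum_{i\in I}\sigma(B_i)\psi(r_i)^{1/2}\sum_{w\in W_i}w^{1/4}.$$
The inner sum is geometric and is at most $C\psi(r_i)^{1/4}$.
\end{proof}

We now choose $M$ and $\delta$ so that each of the following three events has probability at least $3/4$.

\smallskip
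\noindent\textbf{Event 1.} \emph{We have $\sum_t\xi_tw_t\le\veps$, and \eqref{EQG1} with $t=\infty$ fails on a set of $\sigma$-measure at most $\gamma\sigma(K)$.}

Whatever the value of $\delta$,
$$\EE\sum_t\xi_tw_t=\frac1M\sum_i\sigma(B_i)\sum_{w\in W_i}\sqrt{\frac w{\psi(r_i)}}\le\frac{C\sigma(K)}M.$$
By Markov's inequality, Lemma \ref{LEMCOVER}(a) and $\sigma\le\lambda\nu$, it suffices to take $M$ large. We fix such an $M$.

\smallskip
\noindent\textbf{Event 2.} \emph{Condition \eqref{EQG2} with $t=\infty$ fails on a set of $\sigma$-measure at most $\gamma\sigma(K)$.}

Every ball of radius $2\rho_n$ has $\sigma$-measure at most $Q^2h(\rho_n)$. Fix $x$ and $n$, and apply Lemma \ref{LEMSAMPLE} with $I=I(x,n)$, $H=h(\rho_n)$ and $P_t=K$. Then $s\le Q^2h(\rho_n)$ and, by \eqref{EQMASS}, the sum in \eqref{EQG2} is at most $2s+Z$ for every $g$. So the probability that \eqref{EQG2} fails for this pair $(x,n)$ and some $g$ is at most
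$$\frac{\EE Z^2}{h(\rho_n)^2}\le CMh(\rho_n)^{-7/4}\sum_{i\in I(x,n)}\sigma(B_i)\psi(r_i)^{3/4}.$$
The set of $x$ for which $i\in I(x,n)$ lies in a ball of radius $2\rho_n$, and it is empty unless $\rho_n\ge r_i$. Integrating in $x$ and summing over $n$, we bound the expected measure of the exceptional set by
$$CM\sum_i\sigma(B_i)\sum_{n;\ \rho_n\ge r_i}\Big(\frac{\psi(r_i)}{h(\rho_n)}\Big)^{3/4}\le CM\kappa^{3/4}\sigma(K).$$
It suffices to take $\delta$ small.

\smallskip
\noindent\textbf{Event 3.} \emph{For every $g\in\cG$, $\big|\sum_t(\xi_t-p_t)\tau_t(A_t(g)\cap G_t)\big|\le2\gamma\sigma(K)$.}

Apply Lemma \ref{LEMSAMPLE} to the set of all indices, with $H=\psi(\delta)$ and $P_t=G_t$. Then $\EE Z^2\le CM\psi(\delta)\sigma(K)$, and again it suffices to take $\delta$ small.

\subsection{End of the proof of Proposition \ref{PROPKEY}}
Fix an outcome in which the three events occur. Then $\sigma(K\setminus G_\infty)\le2\gamma\sigma(K)$. By \eqref{EQMASS}, for every $g\in\cG$,
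\begin{align*}
\sum_t\xi_t\tau_t(A_t(g)\cap G_t)&\ge\sum_ta_t\sigma(A_t(g)\cap G_\infty)-2\gamma\sigma(K)\\
&\ge(1-7\gamma)\sigma(K)=\sigma(K)/2.
\end{align*}
Call $t$ \emph{accepted} if $\xi_t=1$ and $B_t\cap G_t\ne\varnothing$, and set
$$\beta=\sum_{t\text{ accepted}}w_t\pi_t.$$
Then $\beta\in\cS$ and $\beta(K)\le\veps$. For accepted $t$, choose in each of the finitely many sets $A_t(g)\cap G_t$ a compact subset $E_t(g)$ with at least half of its $\tau_t$-measure. Let $\cT(g)$ consist of those measures $8(\tau_t)_{|E_t(g)}$ which are nonzero, and let $\cT=\bigcup_g\cT(g)$. This is a finite family of admissible measures with the required supports, and \textbf{(A)} holds.

The remaining properties rest on the following separation: if $t<u$ are accepted, then
\begin{equation}\label{EQSEP}
d(x,z)>2\max(r_t,r_u)\qquad\text{for }x\in B_t,\ z\in B_u\cap G_u.
\end{equation}
Indeed, let $R=\max(r_t,r_u)$. By \eqref{EQWEIGHT} and $w_u\le w_t$, we have $\varphi(R)\le2Q^3w_t$. If $d(x,z)\le2R$, then $\pi_t$ is carried by $B(z,3R)$. Since $z\in G_u$, this gives $w_t\le\eta\varphi(3R)\le2Q^5\eta w_t<w_t$, which is absurd. In particular the members of $\cT(g)$ have disjoint supports.

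To prove \textbf{(B)}, let $u$ be the last accepted triple such that $E_u(g)$ meets $U$, and pick $z\in E_u(g)\cap U$. Choose $n$ with $\rho_{n+1}<|U|\le\rho_n$. If $t<u$ is accepted and $E_t(g)$ meets $U$, then \eqref{EQSEP} gives $r_t,r_u\le|U|$, so that $i_t\in I(z,n)$. There is at least one such $t$. By \eqref{EQG2} at the point $z\in G_u$, the total mass in \textbf{(B)} is at most
$$24Q^2h(\rho_n)+8m_u\le48Q^2h(|U|)+h(r_u)\le49Q^2h(|U|).$$

To prove \textbf{(C)}, let $x\in E_t(g)$. In view of \eqref{EQPEAK} and $\varphi\le g$, it is enough to show that
$$(\beta-w_t\pi_t)(B(x,r))\le2Q^2\eta\,\varphi(r)\qquad\text{for every }r>0.$$
If no accepted $u>t$ satisfies $\pi_u(B(x,r))>0$, this follows from $x\in G_t$. Otherwise, let $u$ be the last such triple and pick $z\in B_u\cap G_u$. By \eqref{EQSEP}, $d(x,z)\le r+r_u\le r+d(x,z)/2$. Hence $d(x,z)\le2r$, and then $r_t\le r$ by \eqref{EQSEP} again. So $B(z,3r)$ contains $B(x,r)$, which carries $\pi_t$. Since $z\in G_u$, the triples before $u$ contribute at most $\eta\varphi(3r)$ to $\beta(B(x,r))$. In particular $w_u\le w_t\le\eta\varphi(3r)$. Therefore $\beta(B(x,r))\le2\eta\varphi(3r)\le2Q^2\eta\varphi(r)$. \qed

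\section{Multifractal measures - the exact level sets}

We first keep the setting of Section \ref{SECSETTING} and prove the following.

\begin{proposition}\label{PROPBAIRE}
A typical $\mu\in\pk$ satisfies $\HH^h(F\cap\Ex(\mu;g))>0$ for every $g\in\cG$.
\end{proposition}

\subsection{The residual set}
Since $\pi$ has full support, $\cS\cap\pk$ contains a countable set $\mathcal D$ which is dense in $\pk$. A \emph{node of generation} $n\ge1$ is a quadruple $v=(\sigma_v,\mu_v,R_v,\cV_v)$, where $\sigma_v$ is admissible, $\mu_v\in\cS\cap\pk$, $R_v>0$, and $\cV_v$ is an open ball of $\pk$ with centre $\mu_v$ and radius at most $2^{-n}$, such that
\begin{gather}
\mu_v(B(x,r))\le2^{-n}\varphi(r)\qquad\text{for }x\in X,\ 0<r\le R_v,\label{EQNODE1}\\
\sigma_v(\{x;\ \|\mu-\mu_v\|_x\le2^{-n}\})>\sigma_v(K)/2\qquad\text{for }\mu\in\cV_v.\label{EQNODE2}
\end{gather}
By Proposition \ref{PROPSTABLE}, any pair $(\sigma_v,\mu_v)$ can be completed to a node of any generation, with $R_v$ as small as we wish.

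We construct countably many nodes. Fix an admissible measure $\sigma_1$ and, for each $\mu'\in\mathcal D$, complete $(\sigma_1,\mu')$ to a node of generation $1$.

Suppose that a node $v$ of generation $n$ has been constructed. For each $\mu'\in\mathcal D\cap\cV_v$ and each integer $j\ge1$, we proceed as follows. By \eqref{EQNODE2}, there is a compact subset of $\{x\in X;\ \|\mu'-\mu_v\|_x\le2^{-n}\}$ carrying at least half of $\sigma_v$. Let $\sigma$ be the restriction of $\sigma_v$ to this set. Apply Proposition \ref{PROPKEY} to $\sigma$ with
$$\veps\le\min\big(1/j,\ 2^{-n},\ 2^{-n}\varphi(R_v)\big),\qquad\veps\sup_{x\in X}\|\mu'\|_x\le2^{-n}.$$
We obtain $\beta$ and $\cT$, and we put $\mu''=(1-\beta(K))\mu'+\beta\in\cS\cap\pk$. Then
\begin{equation}\label{EQERROR}
\|\mu''-\mu_v-\beta\|_x\le2^{1-n}\qquad\text{for }x\in\supp(\sigma).
\end{equation}
For each $\tau\in\cT$, complete $(\tau,\mu'')$ to a node $v'$ of generation $n+1$ with $R_{v'}\le R_v/2$. Let $\cW(v,\mu',j)$ be the intersection of the finitely many balls $\cV_{v'}$. It is an open neighbourhood of $\mu''$.

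Let $\cW_v=\bigcup_{\mu',j}\cW(v,\mu',j)$. Since $\mu''\to\mu'$ as $j\to\infty$, the closure of this open set contains $\cV_v$. Hence $\cV_v\setminus\cW_v$ is nowhere dense, and
$$\mathcal R=\Big(\bigcup_{v\text{ of generation }1}\cV_v\Big)\setminus\bigcup_v(\cV_v\setminus\cW_v)$$
is residual. Both unions run over the constructed nodes.

\subsection{A Cantor set inside $\Ex(\mu;g)$}
Let $\mu\in\mathcal R$ and $g\in\cG$. We select a tree of nodes $v$ with $\mu\in\cV_v$. Its root is any such node of generation $1$. If $v$ has been selected, then $\mu\in\cW(v,\mu',j)$ for some $(\mu',j)$. We fix one such pair, and take as children of $v$ the nodes associated with the members of the corresponding family $\cT(g)$.

The supports of the measures $\sigma_v$ are nested, and they are disjoint within each generation. In generation $n\ge2$ they have diameter at most $2^{1-n}$. They define a compact set $E\subset X\subset F$.

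Construct a measure $m$ on $E$ by giving mass $\sigma_1(K)$ to the root, and by dividing the mass of each node among its children $v'$ in proportion to $\sigma_{v'}(K)$. By \textbf{(A)}, $\sum_{v'}\sigma_{v'}(K)\ge\sigma_v(K)$. Inductively, each node $v$ receives mass at most $\sigma_v(K)$.

Let $U$ be a Borel set. If $U$ meets at most one support in each generation, then $m(U)\le h(2^{1-n})$ for all $n\ge2$, so $m(U)=0$. Otherwise, consider the first generation in which $U$ meets at least two supports. The nodes concerned have the same parent, and \textbf{(B)} gives $m(U)\le49Q^2h(|U|)$. Hence $\HH^h(E)>0$.

It remains to show that $D_g(\mu;x)=1$ for $x\in E$. Let $\mu_n,R_n,\beta_n$ be the data along the branch of $x$, and write $\mu_{n+1}=\mu_n+\beta_n+e_n$. Then $\mu_n\to\mu$ weakly and $R_n$ decreases to $0$. By the choice of $\veps$ and by \eqref{EQERROR},
$$\beta_n(K)\le2^{-n}\varphi(R_n),\qquad\|e_n\|_x\le2^{1-n}.$$
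So the functions $r\mapsto\mu_n(B(x,r))$ converge uniformly on bounded intervals. Their limit is right-continuous and agrees with $\mu(B(x,r))$ outside a countable set, hence everywhere. For $R_{n+1}<r\le R_n$ and $B=B(x,r)$, we deduce from \eqref{EQNODE1} that
\begin{equation}\label{EQWINDOW}
|\mu(B)-\beta_n(B)|\le\mu_n(B)+\sum_{k\ge n}|e_k(B)|+\sum_{k>n}\beta_k(K)\le6\cdot2^{-n}\varphi(r).
\end{equation}

For all other $r$ we have $\beta_n(B(x,r))\le2^{-n}\varphi(r)$. If $r>R_n$, this follows from the bound on $\beta_n(K)$. If $r\le R_{n+1}$, it follows from $\beta_n\le\mu_{n+1}$ and \eqref{EQNODE1}. Thus, for $n\ge2$, the supremum in \textbf{(C)} may be restricted to $(R_{n+1},R_n]$. With \eqref{EQWINDOW} and $\varphi\le g$, we obtain
$$\Big|\sup_{R_{n+1}<r\le R_n}\frac{\mu(B(x,r))}{g(r)}-1\Big|\le7\cdot2^{-n}.$$
Hence $x\in\Ex(\mu;g)$, and Proposition \ref{PROPBAIRE} is proved. \qed

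\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{THMGENERAL}]
We may assume that $\varphi=O(\psi)$, since otherwise no function $g$ is concerned. For each integer $n\ge1$, apply Proposition \ref{PROPBAIRE} to the gauges $\varphi/n$, $n(\varphi+\psi)$ and $\sqrt{\psi h}$. Let $\mu$ belong to all the resulting residual sets, and let $g$ be as in the statement.

After modifying $g$ away from $0$, we have $\varphi/n\le g\le n(\varphi+\psi)$ for some $n$. The function $\tilde g(r)=\inf_{r'\ge r}g(r')$ is nondecreasing and satisfies the same bounds. We claim that $D_{\tilde g}=D_g$. Since $\tilde g\le g$, we have $D_{\tilde g}\ge D_g$. Conversely, fix $\rho>0$. For small $r$ we have $g(r)<\varphi(\rho)/n$, so that $\tilde g(r)=\inf_{r\le r'\le\rho}g(r')$ and
$$\frac{\mu(B(x,r))}{\tilde g(r)}\le\sup_{0<r'\le\rho}\frac{\mu(B(x,r'))}{g(r')}.$$
Letting $r\to0$ and then $\rho\to0$ proves the claim.

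Consequently $F\cap\Ex(\mu;g)$ has positive $\HH^{\sqrt{\psi h}}$-measure. Since $\sqrt{\psi h}=o(h)$, its $\HH^h$-measure is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMMAIN}]
If $g$ has order $\alpha$ and $b>\alpha$, then $D_{r^b}(\mu;\cdot)=\infty$ on $\Ex(\mu;g)$. By Lemma \ref{LEMCOVER}(b), $\dimh(\Ex(\mu;g))\le\alpha$ for every $\mu$.

For the lower bound, intersect the residual sets given by Theorem \ref{THMGENERAL} for $F=K$ and $(\varphi,\psi,h)=(r^b,r^a,r^{a'})$, where $0<a'<a<b<\dimh(K)$ are rational. If $g$ has order $\alpha\in(a,b)$, we get $\dimh(\Ex(\mu;g))\ge a'$, and $a'$ may be taken arbitrarily close to $\alpha$. For the last assertion, use the given gauge $\varphi$ in place of $r^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMLAW}]
Part (a) and the case $h=O(g)$ of part (b) follow from Lemma \ref{LEMTYPICAL}. If $g=o(h)$, apply Theorem \ref{THMGENERAL} with $F=K$ and $\varphi=\psi=g$, and note that $\{D_g(\mu;\cdot)=c\}=\Ex(\mu;cg)$.
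\end{proof}

\section{An obstruction at the critical exponent}

We prove Theorem \ref{THMCRITICAL}. We use a Cantor set in which each cylinder is slightly thinner than the rest at a sequence of scales of its own. A gauge can then ignore any chosen family of cylinders.

Let $(u_k)_{k\ge1}$ be a sequence of finite binary words in which every word occurs infinitely often and $u_k$ has length at most $k$. Put $e_k(n)=\max(0,k-|n-10^k|)$. For a word $v$ of length $n$, let
$$\delta_v=4^{-2n-e(v)},\qquad e(v)=\sum_{k;\ u_k\text{ is a prefix of }v}e_k(n).$$
Adding a letter to $v$ changes $e(v)$ by at most $1$, so it multiplies $\delta_v$ by a factor in $[4^{-3},4^{-1}]$. Starting from $[0,1]$, define closed intervals $I_v$ of length $\delta_v$ by placing $I_{v0}$ and $I_{v1}$ at the two ends of $I_v$. Let $K$ be the resulting Cantor set. Let $I_n(x)$ be the interval of generation $n$ containing $x\in K$, and let $m\in\pk$ give mass $2^{-n}$ to each interval of generation $n$.

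For a set $\cQ$ of words, put
$$t_n(\cQ)=4^{-2n-\sum_{k;\ u_k\notin\cQ}e_k(n)}.$$
Let $g_\cQ$ take the value $2^{-n}$ at $t_n(\cQ)$, be affine between these points, and equal $r$ for $r\ge1$. Since $t_{n+1}(\cQ)\le t_n(\cQ)/4$ and $\sum_ke_k(n)=O(\log n)$ as $n\to\infty$, this is a gauge of order $1/4$. If $u\in\cQ$, then $t_n(\cQ)\ge t_n(\{u\})$ for all $n$, whence $g_\cQ\le g_{\{u\}}$. We need two facts.

\smallskip
\noindent\textbf{Fact 1.} \emph{For every word $u$, $\HH^{g_{\{u\}}}(K\cap I_u)=0$.}

Let $u_k=u$ and $n=10^k$. The set $K\cap I_u$ is covered by at most $2^n$ intervals of length $4^{-2n-k}\le t_{n+\lfloor k/2\rfloor}(\{u\})$. The corresponding sum is at most $2^{-\lfloor k/2\rfloor}$, and $k$ can be arbitrarily large.

\smallskip
\noindent\textbf{Fact 2.} \emph{Suppose that $x\in K$ lies in no $I_u$ with $u\in\cQ$, and that $|I_{n+1}(x)|\le r<|I_n(x)|$. Then every measure $\theta$ on $K$ satisfies}
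$$\theta(B(x,r))\le2^{n+1}\theta(I_n(x))\,g_\cQ(r).$$

Indeed, the distance from $I_n(x)$ to the rest of $K$ is at least $2|I_n(x)|$, so $K\cap B(x,r)\subset I_n(x)$. The assumption on $x$ gives $r\ge|I_{n+1}(x)|\ge t_{n+1}(\cQ)$, so $g_\cQ(r)\ge2^{-n-1}$.

\smallskip
In particular, $m(B(x,r))\le2g_\cQ(r)$ for such $x$ and all $r>0$. Taking $\cQ=\varnothing$, we see that $m/2$ is $g_\varnothing$-Frostman. Together with $|I_n(x)|\le16^{-n}$, this gives $\dimh(K)=1/4$.

By Lemma \ref{LEMTYPICAL} and Fact 1, a typical $\mu\in\pk$ is singular with respect to $m$ and satisfies $D_{g_{\{u\}}}(\mu;\cdot)=\infty$ on $K\cap I_u$ for every word $u$. Fix such a $\mu$. By singularity, $2^n\mu(I_n(x))\to0$ for $m$-almost every $x$. Choose a compact set $F$ of such points with $m(F)>0$, and let
$$\cQ=\{u;\ I_u\cap F=\varnothing\},\qquad g=g_\cQ.$$
Fact 2 with $\theta=m$ shows that $\HH^g(F)>0$. With $\theta=\mu$, it shows that $D_g(\mu;\cdot)=0$ on $F$. Any $x\in K\setminus F$ belongs to some $I_u$ with $u\in\cQ$, and then $D_g(\mu;x)\ge D_{g_{\{u\}}}(\mu;x)=\infty$. \qed

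\section{Applications}

\subsection{Local spectra}
The exact level sets have full dimension in every open set which is large enough.

\begin{corollary}
A typical $\mu\in\pk$ satisfies $\dimh(O\cap\Ex(\mu;g))=\alpha$ for every open set $O\subset K$, every $\alpha\in(0,\dimh(O))$ and every function $g$ of order $\alpha$.
\end{corollary}
\begin{proof}
In the proof of Theorem \ref{THMMAIN}, let $F$ run over the closed balls with rational radii and centres in a countable dense set, and take $b<\dimh(F)$. The set $O$ is a countable union of such balls, so one of them is contained in $O$ and has dimension greater than $\alpha$.
\end{proof}

\subsection{Mixed spectra}
The generations of the Cantor set act on disjoint ranges of scales, so they can be shared among several measures.

\begin{theorem}
Let $K$ be a compact metric space and let $k\ge1$. A typical $(\mu^1,\dots,\mu^k)\in\pk^k$ satisfies
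$$\dimh\Big(\bigcap_{i=1}^k\Ex(\mu^i;g_i)\Big)=\dimh\Big(\bigcap_{i=1}^kE_-(\mu^i;\alpha_i)\Big)=\min_i\alpha_i$$
for all functions $g_1,\dots,g_k$ of orders $\alpha_1,\dots,\alpha_k\in(0,\dimh(K))$.
\end{theorem}
\begin{proof}
Only the lower bound for the first set needs proof. Repeat the proof of Proposition \ref{PROPBAIRE} in $\pk^k$, with $\mathcal D^k$ in place of $\mathcal D$. Require \eqref{EQNODE1} for each coordinate, and interpret $\|\cdot\|_x$ as the maximum over the coordinates. At generation $n$, perturb only the coordinate $i\equiv n\pmod k$, and select the children by means of $\cT(g_i)$.

The proof that $\HH^h(E)>0$ is unchanged. For the coordinate $i$, \eqref{EQWINDOW} holds with $\beta_n$ replaced by $0$ when $n\not\equiv i$. So, for $x\in E$ and $n\ge2$, the supremum of $\mu^i(B(x,r))/g_i(r)$ over $(R_{n+1},R_n]$ is within $7\cdot2^{-n}$ of $1$ if $n\equiv i$, and of $0$ otherwise. Thus a typical $k$-tuple satisfies $\HH^h(\bigcap_i\Ex(\mu^i;g_i))>0$ for all $g_1,\dots,g_k\in\cG$.

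Apply this to $(\varphi,\psi,h)=(r^b,r^a+r^b,r^{a'})$ for all rationals $0<a'<a<b<\dimh(K)$. Given the $g_i$, choose $a<\min_i\alpha_i$ and $b>\max_i\alpha_i$, and replace each $g_i$ by a member of $\cG$ as in the proof of Theorem \ref{THMGENERAL}. The intersection has dimension at least $a'$, which may be taken arbitrarily close to $\min_i\alpha_i$.
\end{proof}

\begin{thebibliography}{TTWW25}

\bibitem[BA12]{BA}
M.~Ben Abid, \emph{Multifractal formalism for typical probability measures on self-similar sets}, arXiv:1205.6707.

\bibitem[Bay13]{Bay}
F.~Bayart, \emph{Multifractal spectra of typical and prevalent measures}, Nonlinearity \textbf{26} (2013), 353--367; arXiv:1207.1004.

\bibitem[BdS23]{BdS}
P.~Bandi and N.~de Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\RR^n$}, arXiv:2312.10255.

\bibitem[BDV01]{BDV}
V.~Beresnevich, H.~Dickinson, and S.~Velani, \emph{Sets of exact `logarithmic' order in the theory of Diophantine approximation}, Math. Ann. \textbf{321} (2001), 253--273.

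\bibitem[BGN22]{BGN}
P.~Bandi, A.~Ghosh, and D.~Nandi, \emph{Exact approximation order and well-distributed sets}, arXiv:2208.14204.

\bibitem[BN01]{BN}
Z.~Buczolich and J.~Nagy, \emph{H\"older spectrum of typical monotone continuous functions}, Real Anal. Exchange \textbf{26} (2000/01), 133--156.

\bibitem[BS10]{BS}
Z.~Buczolich and S.~Seuret, \emph{Typical Borel measures on $[0,1]^d$ satisfy a multifractal formalism}, Nonlinearity \textbf{23} (2010), 2905--2918.

\bibitem[Bug03]{Bug}
Y.~Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. \textbf{327} (2003), 171--190.

\bibitem[EK94]{EK}
S.~N. Ethier and T.~G. Kurtz, \emph{Convergence to Fleming--Viot processes in the weak atomic topology}, Stochastic Process. Appl. \textbf{54} (1994), 1--27.

\bibitem[Gen98]{Gen}
J.~Genyuk, \emph{A typical measure typically has no local dimension}, Real Anal. Exchange \textbf{23} (1997/98), 525--537.

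\bibitem[How95]{How}
J.~D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem[TTWW25]{TTWW}
B.~Tan, C.~Tian, B.~Wang, and J.~Wu, \emph{Hausdorff measures of sets in exact Diophantine approximation}, arXiv:2511.02492.

\end{thebibliography}

\end{document}
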